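# A short proof of the Chevalley–Eilenberg equivalence for dg-Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buccisano proved that the Hodge-filtered Chevalley–Eilenberg functor of a perfect dg-Lie algebroid is a symmetric monoidal equivalence from representations to constant modules. We give a short proof in which no Chevalley–Eilenberg complex is computed. It uses only that each step of the PBW filtration is a perfect module, and it extends the equivalence to complete filtered representations of non-positive weights. We then recover the agreement of the three definitions of derived D-modules, without formal moduli problems or pro-coherent sheaves.

## Introduction

### Context

On a smooth variety, a D-module can be described by an action of vector fields, by its de Rham complex, or as a crystal. Each description has a derived version:

1. representations of the tangent dg-Lie algebroid, after Nuiten [Nui19];
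2. constant modules over the filtered de Rham algebra, after Toën and Vezzosi [TV20];
3. a category $\mathrm D^{\mathrm{der}}(X)$ of sheaves on the de Rham prestack, after Beraldo [Ber21].

Buccisano's thesis compares the three. Its main theorem [Buc25, §4.2], which settles a conjecture of Pavia [Pav22], is the following.

**Theorem A.** *Let $A$ be a connective commutative $\mathbb C$-algebra and $\mathfrak g$ a dg-Lie algebroid over $A$ which is perfect as an $A$-module. The complete Hodge-filtered Chevalley–Eilenberg functor is a symmetric monoidal equivalence*
$$\mathrm{CE}^{\mathrm{cpl}}(\mathfrak g,-)\colon \mathrm{LMod}_{U(\mathfrak g)}\xrightarrow{\ \sim\ }\mathrm{Mod}^{\mathrm{const}}_{\mathrm{CE}^{\mathrm{cpl}}(\mathfrak g,A)}.$$

Together with a second comparison, obtained through formal moduli problems, it yields the result of [Buc25, §4.3].

**Theorem B.** *Let $A$ be bounded and locally of finite presentation, and let $X=\operatorname{Spec}A$. There are symmetric monoidal equivalences*
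$$\mathrm D^{\mathrm{der}}(X)\simeq \mathrm{LMod}_{U(\mathbb T_A)}\simeq \mathrm{Mod}^{\mathrm{const}}_{\mathrm{DR}(A)}.$$

### What is in this note?

The original proof of Theorem A rests on a formula for the associated graded of $\mathrm{CE}^{\mathrm{cpl}}(\mathfrak g,M)$. To obtain it, one commutes $\mathrm{gr}$ with enriched Homs over a filtered algebra, describes the graded modules concentrated in one weight, computes $A\otimes_{\operatorname{Sym}\mathfrak g}A$, and dualizes. The unit of an adjunction must then be traced through these identifications.

> **Question:** How much of this computation does the theorem need?

Put $B=\mathrm{CE}^{\mathrm{cpl}}(\mathfrak g,A)$. The unit is an equivalence at $B$, by the definition of $B$. This would extend to all modules if the representation $A$ were compact, which is false in general. However, $A$ can be built from free filtered representations using one perfect cell in each weight. When we map into a representation whose weights are bounded above, only finitely many cells contribute to each graded piece. This is a sufficient substitute for compactness.

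> **Answer:** None of it. It is enough that the steps of the PBW filtration are perfect.

### Outline and contributions

Section 1 recalls the definitions. Section 2 proves Theorem A in three steps: the cell argument, a check on generators, and Nakayama's lemma. Section 3, on which Theorem A does not depend, proves Theorem B. We use no result of [Buc25]. Its comparison between representations of an arbitrary Lie algebroid and pro-coherent sheaves is bypassed, and we do not reprove it.

The functor and its left adjoint are those of [Buc25], as is the idea of viewing representations as filtered representations of weight zero. Earlier, Toën and Vezzosi identified crystals along a derived foliation with modules over an endomorphism algebra [TV20, Theorem 3.2.1]. Our tools are classical. Bounding weights in Koszul duality goes back to Beilinson, Ginzburg and Soergel [BGS96, §2.12], and Positselski treats filtered rings over a base in [Pos21]. The check on generators is the usual argument of derived Morita theory [Kel94], [MNN17, Proposition 5.29]. The contribution here is that these tools suffice for Theorem A, with no Koszul computation.

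In Section 3 we use Grothendieck's linearization of the de Rham complex [BO78, §6] and the endomorphisms of a transfer bimodule. The latter describe D-modules on singular schemes in the work of Yang [Yan21]; see also [Jia23], [JMMPQ26]. We identify them directly with $U(\mathbb T_A)$.

### Notations and conventions

We work over $\mathbb C$, with cohomological grading and implicit Koszul signs. Categories are $\infty$-categories, and operations are derived unless performed on a specified dg model. We write $\hom$ for mapping complexes.

## 1. Preliminaries

In this section we collect what is needed to state Theorem A.

### 1.1 Filtered objects

A filtered complex $E$ is a diagram $\cdots\to F^nE\to F^{n+1}E\to\cdots$, with graded pieces $\mathrm{gr}_nE=F^nE/F^{n-1}E$. It is *complete* if $\lim_nF^nE=0$. Complete objects form a symmetric monoidal localization $\mathrm{Mod}^{\mathrm{cpl}}_{\mathbb C}$ of filtered complexes, and completion does not change $\mathrm{gr}$. On complete objects, $\mathrm{gr}$ is symmetric monoidal, is conservative, and preserves limits and colimits [GP18, §2]. We complete all filtered objects tacitly.

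We say that $E$ has *weights $\le b$* if $\mathrm{gr}_nE=0$ for $n>b$. This condition is stable under colimits, and we indicate it by a superscript $\le b$. We call $E$ *pure* if $\mathrm{gr}_nE=0$ for $n\ne0$. A complex $V$ is regarded as pure by setting $F^nV=V$ for $n\ge0$ and $F^nV=0$ otherwise. The shift $E\langle a\rangle$ is defined by $F^nE\langle a\rangle=F^{n-a}E$.

A complete module $N$ over a complete filtered commutative algebra $B$ is *constant* if the natural map
$$\mathrm{gr}\,B\otimes_{\mathrm{gr}_0B}\mathrm{gr}_0N\longrightarrow\mathrm{gr}\,N$$
is an equivalence. Constant modules form a full symmetric monoidal subcategory $\mathrm{Mod}_B^{\mathrm{const}}$ of the category $\mathrm{Mod}_B$ of complete modules.

### 1.2 Dg-Lie algebroids and their representations

Represent $A$ by a cofibrant cdga and $\mathfrak g$ by a cofibrant dg-Lie algebroid. Then $\mathfrak g$ is cofibrant as an $A$-module [Nui19, §2.1]. Let $U$ denote $U(\mathfrak g)$ with its PBW filtration, so that $F^{-1}U=0$ and $F^0U=A$. The PBW theorem gives $\mathrm{gr}_nU=\operatorname{Sym}^n_A\mathfrak g$; see [Rin63, Theorem 3.1] and [Nui19, §2.2].

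From now on $\mathfrak g$ is perfect. Since $\operatorname{Sym}^n_A\mathfrak g$ is a retract of $\mathfrak g^{\otimes_A n}$, we obtain:

> **(P)** Every $F^nU$ is a perfect left $A$-module.

Representations, filtered or not, are tensored over $A$, with $\mathfrak g$ acting by the Leibniz rule. The unit is $A$. By PBW, cofibrant representations are cofibrant over $A$. Hence this product can be derived, and forgetting the action is symmetric monoidal ([Nui19, §2.2]; the filtered case is identical). Forgetting also preserves colimits and detects equivalences and graded equivalences. The product therefore preserves colimits in each variable and passes to complete objects. We write
$$\mathcal R=\mathrm{LMod}_U(\mathrm{Mod}^{\mathrm{cpl}}_{\mathbb C})$$
for the resulting presentably symmetric monoidal category. Giving a representation the pure filtration commutes with $\otimes_A$, so it defines a symmetric monoidal functor $\iota\colon\mathrm{LMod}_{U(\mathfrak g)}\to\mathcal R$.

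**Lemma 1.1.** *The functor $\iota$ is an equivalence onto the pure objects of $\mathcal R$.*

*Proof.* On filtered complexes with $F^n=0$ for $n<0$, the functor $\operatorname{colim}_nF^n$ is symmetric monoidal and left adjoint to the pure filtration. It sends $U$ to $U(\mathfrak g)$. So the adjunction passes to modules over these algebras, with the same underlying unit and counit. The counit is always an equivalence. The unit at $M$ is an equivalence exactly when $M$ is pure. ∎

## 2. Filtered Chevalley–Eilenberg cohomology

In this section we recall the functor of Theorem A and prove that it is an equivalence.

### 2.1 Construction of the functor

For $E\in\mathcal R$, let $\underline{\mathrm{Hom}}(E,-)$ be the right adjoint of $E\otimes_{\mathbb C}-\colon\mathrm{Mod}^{\mathrm{cpl}}_{\mathbb C}\to\mathcal R$. Thus $F^n\underline{\mathrm{Hom}}(E,M)=\hom_{\mathcal R}(E\langle n\rangle,M)$. Put
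$$\mathrm{CE}(M)=\underline{\mathrm{Hom}}(A,M),\qquad B=\mathrm{CE}(A).$$
Restriction along $U\to A$, $u\mapsto u(1)$, gives a map $\mathrm{CE}(M)\to M$, which we call *evaluation at $1$*.

The functor $A\otimes_{\mathbb C}-$ is symmetric monoidal. By the general construction of [MNN17, Construction 5.23], its right adjoint $\mathrm{CE}$ is lax symmetric monoidal, $B$ is a commutative algebra, and there is an adjunction
$$L\colon\mathrm{Mod}_B\rightleftarrows\mathcal R\colon\mathrm{CE},\qquad L(N)=A\otimes_{A\otimes B}(A\otimes N),$$
with $L$ symmetric monoidal. After forgetting the action, $L(N)$ is $A\otimes_BN$, where the algebra map $\varepsilon\colon B\to A$ is evaluation at $1$.

By definition, $\mathrm{CE}^{\mathrm{cpl}}(\mathfrak g,-)=\mathrm{CE}\circ\iota$.

### 2.2 Proof of the theorem

The first lemma is the only place where perfectness is used.

**Lemma 2.1.** *Let $b\in\mathbb Z$.*

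1. *If $M\in\mathcal R^{\le b}$, then $\mathrm{CE}(M)$ has weights $\le b$, and evaluation at $1$ induces an equivalence $\mathrm{gr}_b\mathrm{CE}(M)\simeq\mathrm{gr}_bM$.*
2. *The restriction of $\mathrm{CE}$ to $\mathcal R^{\le b}$ preserves colimits.*

*Proof.* For an $A$-module $P$, the free representation $U\otimes_AP\langle a\rangle$ has $i$-th step $F^{i-a}U\otimes_AP$. Maps from it to $M$ are $A$-linear maps $P\to F^aM$. Consequently
$$\mathrm{gr}_n\underline{\mathrm{Hom}}(U\otimes_AP\langle a\rangle,M)\simeq\hom_A(P,\mathrm{gr}_{n+a}M).\tag{1}$$
If $P$ is perfect, then so is each $F^{i-a}U\otimes_AP$. This holds for $P=A$ by (P), and it is stable under shifts, cones and retracts.

We kill the representation $A$ one weight at a time. Set
$$E_0=A,\qquad P_a=F^aE_a,\qquad E_{a+1}=\operatorname{cofib}\big(U\otimes_AP_a\langle a\rangle\to E_a\big).$$
The map in the cofiber is an equivalence on $F^a$. By induction, $F^iE_a$ vanishes for $i<a$ and is perfect over $A$ for every $i$. In particular each $P_a$ is perfect, and $\operatorname{colim}_aE_a=0$.

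Fix $n$ and put $G_a(M)=\mathrm{gr}_n\underline{\mathrm{Hom}}(E_a,M)$. Then $G_0(M)=\mathrm{gr}_n\mathrm{CE}(M)$ and $\lim_aG_a(M)=0$. By (1) there are fiber sequences, natural in $M$,
$$G_{a+1}(M)\longrightarrow G_a(M)\longrightarrow\hom_A(P_a,\mathrm{gr}_{n+a}M).$$
Suppose that $M$ has weights $\le b$. The last term vanishes for $a>b-n$. In that range the tower $G_a(M)$ is constant with limit zero, so it is zero. Therefore, on $\mathcal R^{\le b}$, the functor $\mathrm{gr}_n\mathrm{CE}$ is a finite iterated extension of the functors
$$\hom_A(P_a,\mathrm{gr}_{n+a}(-)),\qquad 0\le a\le b-n.$$
For $n>b$ this list is empty. For $n=b$ it consists of $\hom_A(A,\mathrm{gr}_b(-))$ alone, and the map to it is evaluation at $1$. This proves the first assertion. Each functor in the list preserves colimits because $P_a$ is perfect. Since $\mathrm{gr}$ preserves colimits and is conservative, the second assertion follows. ∎

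Taking $M=A$, we see that $B$ has weights $\le0$ and that $\varepsilon$ identifies $\mathrm{gr}_0B$ with $A$.

**Proposition 2.2.** *The functors $L$ and $\mathrm{CE}$ restrict to mutually inverse symmetric monoidal equivalences $\mathrm{Mod}_B^{\le0}\simeq\mathcal R^{\le0}$.*

*Proof.* The module $B\langle n\rangle$ corepresents $F^n$. An object of weights $\le0$ with $F^n=0$ for all $n\le0$ is zero. Hence the $B\langle n\rangle$ with $n\le0$ generate $\mathrm{Mod}_B^{\le0}$ under colimits and desuspensions. Since $L(B\langle n\rangle)=A\langle n\rangle$, the functor $L$ preserves weights $\le0$. So does $\mathrm{CE}$, by Lemma 2.1(1).

The unit $N\to\mathrm{CE}(LN)$ is an equivalence for $N=B\langle n\rangle$, because $B=\mathrm{CE}(A)$. By Lemma 2.1(2), it is an equivalence for every $N\in\mathrm{Mod}_B^{\le0}$.

A nonzero $M\in\mathcal R^{\le0}$ has a highest weight $b$, and $\mathrm{gr}_b\mathrm{CE}(M)\simeq\mathrm{gr}_bM\ne0$. So $\mathrm{CE}$ is conservative on $\mathcal R^{\le0}$, and the triangle identity shows that the counit is an equivalence too. Finally, $L$ is symmetric monoidal, so the lax symmetric monoidal structure on its inverse $\mathrm{CE}$ is strong. ∎

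It remains to recognize the constant modules.

**Lemma 2.3.** *A module $N\in\mathrm{Mod}_B^{\le0}$ is constant if and only if $LN$ is pure.*

*Proof.* Put $C=\mathrm{gr}\,B$, so that $\mathrm{gr}\,LN=A\otimes_C\mathrm{gr}\,N$. We use the graded Nakayama lemma: if a graded $C$-module $Q$ has weights $\le n$, then so does $A\otimes_CQ$, and its weight $n$ part is $Q_n$. Indeed, the bar construction $A\otimes C^{\otimes\bullet}\otimes Q$ vanishes in weights above $n$. In weight $n$ it is the bar construction for $A\otimes_AQ_n$.

Let $Q$ be the cofiber of $C\otimes_A\mathrm{gr}_0N\to\mathrm{gr}\,N$. It has weights $\le-1$. Applying $A\otimes_C-$ gives a cofiber sequence
$$\mathrm{gr}_0N\longrightarrow\mathrm{gr}\,LN\longrightarrow A\otimes_CQ,$$
whose first term has weight $0$ and whose last term has weights $\le-1$. Thus $LN$ is pure if and only if $A\otimes_CQ=0$. By Nakayama, applied to the highest weight of $Q$, this happens if and only if $Q=0$. ∎

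*Proof of Theorem A.* Constant modules have weights $\le0$, since $B$ does. By Lemma 2.3, the equivalence of Proposition 2.2 matches them with the pure objects of $\mathcal R$. By Lemma 1.1, $\iota$ identifies these with $\mathrm{LMod}_{U(\mathfrak g)}$. All the functors involved are symmetric monoidal. ∎

**Remark 2.4.** Proposition 2.2 fails without a bound on weights. Take $A=\mathbb C$ and $\mathfrak g=\mathbb Cx$, and filter $M=\mathbb C((x^{-1}))$ by degree in $x$. Then $M$ is complete and nonzero, but $\mathrm{CE}(M)=\operatorname{fib}(x\colon M\to M\langle-1\rangle)=0$.

## 3. Comparison of the definitions of derived D-modules

In this section we prove Theorem B. Assume that $A$ is locally of finite presentation. Then its module of Kähler differentials $\Omega^1$ is perfect [HA, Theorem 7.4.3.18]. Let $\mathfrak g$ be a cofibrant replacement of $\mathbb T_A=\operatorname{Der}(A)$.

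We write $(-)^\vee=\operatorname{Hom}_A(-,A)$ and $I=\ker(A\otimes A\to A)$, and we view $A\otimes A$ as an $A$-module through its second factor. Both comparisons rely on the duality between differential operators and jets.

**Lemma 3.1.** *The pairing $\langle u,a\otimes b\rangle=u(a)b$ makes $F^nU$ and $(A\otimes A)/I^{n+1}$ dual perfect $A$-modules.*

*Proof.* A derivation sends $I^{k+1}$ into $I^k$, so the pairing vanishes on $F^nU\times I^{n+1}$. As a graded algebra, $A$ is a retract of a free one, so $I^k/I^{k+1}=\operatorname{Sym}^k_A\Omega^1$. On graded pieces the pairing is the contraction $\operatorname{Sym}^k_A\mathfrak g\otimes_A\operatorname{Sym}^k_A\Omega^1\to A$. This is a perfect pairing, because $\mathfrak g$ is dual to $\Omega^1$ and the characteristic is zero. We conclude by induction on $n$. ∎

### 3.1 Derived crystals

Let $\Omega$ be the de Rham algebra of the cofibrant cdga $A$, filtered by $F^{-p}\Omega=\Omega^{\ge p}$. Its completion is $\mathrm{DR}(A)$ [CPTVV17, §1.3]. For the next statement, [Buc25] refers to [CG21, Lemma A.4]. We prove it directly for our definition of $B$.

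**Proposition 3.2.** *There is an equivalence $\mathrm{DR}(A)\simeq B$ of complete filtered commutative algebras.*

*Proof.* Let $K=A\otimes\Omega$, with $\mathfrak g$ acting on the first factor. Filter it by $F^{-n}K=\mathfrak a^n$, where $\mathfrak a=\ker(K\to A)$. This is a commutative algebra in filtered representations, and so it defines one in $\mathcal R$.

We have $\mathrm{gr}\,K=\operatorname{Sym}_A(\mathfrak a/\mathfrak a^2)$. The complex $\mathfrak a/\mathfrak a^2=I/I^2\oplus\Omega^1[-1]$ is contractible, since the de Rham differential maps the first summand isomorphically onto the second. Hence the unit $A\to K$ is an equivalence in $\mathcal R$, and $\mathrm{CE}(K)\simeq B$.

The identity is a filtered map from $A\otimes\Omega$, with the Hodge filtration, to $K$. It is adjoint to a map of commutative algebras $\mathrm{DR}(A)\to\mathrm{CE}(K)$, which we claim is an equivalence.

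This map is compatible with the subobjects $\Omega^{\ge p}\subset\Omega$ and $A\otimes\Omega^{\ge p}\subset K$, which have weights $\le-p$. By Lemma 2.1(1), it therefore suffices to check the successive quotients. Up to shifts, these are the maps
$$V\longrightarrow\mathrm{CE}(A\otimes V),\qquad v\mapsto1\otimes v,$$
where $V=\Omega^p$ is pure and $A\otimes V$ is filtered $I$-adically.

Consider the map of filtered representations from $A\otimes V$ to the coinduced representation $\underline{\mathrm{Hom}}_A(U,V)$ given by $a\otimes v\mapsto(u\mapsto u(a)v)$. Modulo $F^{-n-1}$ it is
$$\big((A\otimes A)/I^{n+1}\big)\otimes_AV\longrightarrow\operatorname{Hom}_A(F^nU,V),$$
so it is an equivalence by Lemma 3.1. By the coinduction adjunction, evaluation at $1$ gives $\mathrm{CE}(\underline{\mathrm{Hom}}_A(U,V))\simeq V$. The composite $V\to V$ is the identity, which proves the claim. ∎

With Theorem A, this gives the second equivalence of Theorem B. It also shows that $\mathrm{LMod}_{U(\mathbb T_A)}$ does not depend on the cofibrant model of $A$.

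### 3.2 Beraldo's definition

Assume now that $A$ is also bounded. By definition,
$$\mathrm D^{\mathrm{der}}(X)=\mathrm{IndCoh}(X_{\mathrm{dR}})\times_{\mathrm{IndCoh}(X)}\mathrm{QCoh}(X),$$
where the fiber product is taken along the functor $\Upsilon_X$ of tensoring with the dualizing complex.

Choose a quasi-free model $A=\mathbb C[x_1,\dots,x_d,\xi_j]$, with the $x_i$ in degree $0$ and the $\xi_j$ in negative degrees. Put $O=\mathbb C[x_1,\dots,x_d]$, let $D$ be its Weyl algebra, and let $i\colon X\to Y=\operatorname{Spec}O$ be the closed embedding. We use the following standard facts about crystals.

- The functor $\Upsilon_X$ is fully faithful for bounded $X$ [Gai13, Corollary 9.6.3]. The functor $\Upsilon_{X_{\mathrm{dR}}}$ is a symmetric monoidal equivalence compatible with it [GR14, Proposition 2.4.4]. Hence $\mathrm D^{\mathrm{der}}(X)\simeq\mathrm{QCoh}(X_{\mathrm{dR}})$.
- The pullback $\mathrm{QCoh}(X_{\mathrm{dR}})\to\mathrm{QCoh}(X)$ is conservative [GR14, Lemma 2.2.6].
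- By Kashiwara's lemma, $i_{\mathrm{dR}}^*$ has a fully faithful left adjoint [GR14, §2.5].
- On the smooth scheme $Y$, Grothendieck's equivalence $\mathrm{QCoh}(Y_{\mathrm{dR}})\simeq\mathrm{LMod}_D$ respects tensor products and underlying $O$-modules; see [GR14, §5].

A functor with a fully faithful left adjoint is the localization at the maps it inverts. So $i_{\mathrm{dR}}^*$ exhibits $\mathrm D^{\mathrm{der}}(X)$ as the localization of $\mathrm{LMod}_D$ at the class $W$ of maps inverted by $A\otimes_O-$.

We now show the same for representations. If $M$ is a dg $D$-module, then $\mathfrak g$ acts on $A\otimes_OM$ by the chain rule
$$v(a\otimes m)=v(a)\otimes m+\sum_i a\,v(x_i)\otimes\partial_im.$$
Since $A$ is a bounded above complex of free $O$-modules, this defines a symmetric monoidal functor $\Phi\colon\mathrm{LMod}_D\to\mathrm{LMod}_{U(\mathfrak g)}$.

**Proposition 3.3.** *The functor $\Phi$ has a fully faithful left adjoint.*

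*Proof.* We have $\Phi=T\otimes_D-$ for the bimodule $T=A\otimes_OD$. The cohomology of $A$ is bounded, and it is finitely generated over the regular ring $O$ [HA, Proposition 7.2.4.31]. So $A$ is perfect over $O$, and $T$ is a perfect right $D$-module. Thus $\Phi$ has the left adjoint $\operatorname{Hom}_D(T,D)\otimes_{U(\mathfrak g)}-$. Both functors preserve colimits, so it suffices to check that the unit at $U(\mathfrak g)$ is an equivalence. This unit is the action map
$$\alpha\colon U(\mathfrak g)\longrightarrow\operatorname{End}_D(T)=\operatorname{Hom}_O(A,T).$$

Let $J\subset I$ be the dg ideal generated by the elements $y_i=x_i\otimes1-1\otimes x_i$. The subcomplex $T_n=A\otimes_OF^nD$ consists of the differential operators $O\to A$ of order $\le n$. It is therefore the $A$-dual of $(O\otimes A)/(y)^{n+1}$, and adjunction gives
$$\operatorname{Hom}_O(A,T_n)=\big((A\otimes A)/J^{n+1}\big)^\vee,\qquad \phi\mapsto\big(a\otimes b\mapsto\phi(a)(1)\,b\big).$$
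As $A$ is perfect over $O$, the colimit of these complexes computes $\operatorname{Hom}_O(A,T)$.

For $u\in F^nU$, the operator $\alpha(u)(a)$ is $g\mapsto u(ag)$. So the restriction of $\alpha$ to $F^nU$ is the composite
$$F^nU\xrightarrow{\ \sim\ }\big((A\otimes A)/I^{n+1}\big)^\vee\hookrightarrow\big((A\otimes A)/J^{n+1}\big)^\vee,$$
where the first map comes from Lemma 3.1. The cokernel of the second map is $(I^{n+1}/J^{n+1})^\vee$. It remains to show that $\operatorname{colim}_n(I^n/J^n)^\vee$ is acyclic.

As a graded $A$-algebra, $A\otimes A$ is free on the $y_i$ and the elements $\eta_j=\xi_j\otimes1-1\otimes\xi_j$, which together generate $I$. The transition map $I^{n+m}/J^{n+m}\to I^n/J^n$ factors through $Q=(I^{n+m}+J^n)/J^n$. This module is free on the monomials having at least $n+m$ factors, of which fewer than $n$ are $y$'s. Each such monomial contains more than $m$ of the $\eta$'s. Hence $Q$ lies in degrees $<-m$. Being graded-free and bounded above, it is also cofibrant.

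Choose $c$ such that $H^k(A)=0$ for $k<-c$. Then $H^k(Q^\vee)=0$ for $k\le m-c$. So every class in $H^k((I^n/J^n)^\vee)$ dies after $m$ steps once $m\ge k+c$, and the colimit is acyclic. ∎

*Proof of Theorem B.* The functor $\Phi$ inverts exactly the class $W$, because equivalences of representations are detected on underlying modules. By Proposition 3.3, it is a localization at $W$. Thus $\Phi$ and $i_{\mathrm{dR}}^*$ are symmetric monoidal functors which are both localizations of $\mathrm{LMod}_D$ at $W$. The universal property of symmetric monoidal localization [HA, Proposition 4.1.7.4] gives symmetric monoidal equivalences
$$\mathrm D^{\mathrm{der}}(X)\simeq\mathrm{LMod}_D[W^{-1}]\simeq\mathrm{LMod}_{U(\mathbb T_A)}.$$
The remaining equivalence was obtained in §3.1. ∎
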